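# Direct CP violation in radiative $b$ decays with any number of Higgs doublets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the charged Higgs contribution to the direct CP asymmetry in $b\to s\gamma$ for an arbitrary number of doublets, keeping every charged scalar. Kiers, Soni and Wu argued that a universal cancellation holds this contribution to a few percent. Working at leading order with their inputs, we find the exact region of dipole coefficients $(C_7,C_8)$ allowed by natural flavour conservation, for any spectrum. The two coefficients obey a linear relation with real coefficients if and only if at most two distinct charged masses contribute. For three doublets with charged masses above $m_t$, this limits the short-distance asymmetry at the Standard Model rate to $4.6\%$. For any number of doublets we prove the bound $(1.7+0.147L)\%$, where $L$ is the product of the norms of the bottom and top couplings. The slope is optimal and is reached with four doublets. An explicit four-doublet model has a $14\%$ asymmetry at the Standard Model rate, so the cancellation is not universal. We also derive limits from the neutron electric dipole moment that hold throughout the three-doublet parameter space, and show that the four-doublet model avoids them.

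## I. INTRODUCTION

Inclusive radiative $B$ decays are now measured and calculated with high precision. The average ${\cal B}(B\to X_s\gamma)=(3.49\pm0.19)\times10^{-4}$ agrees with the Standard Model (SM) prediction $(3.54\pm0.14)\times10^{-4}$ [1]. The CP asymmetries are less well known. Belle finds $(3.69\pm2.65\pm0.76)\%$ for the difference between the charged and neutral asymmetries [2], and Belle II is expected to reach errors of $0.2$–$0.5\%$ on this and related observables [3].

Kagan and Neubert showed that the asymmetry can be large when the chromomagnetic coefficient $C_8$ is enhanced. They also noted that a single charged Higgs boson shifts $C_7$ and $C_8$ in a nearly fixed ratio [4]. Calculations with one charged scalar have indeed given small asymmetries [5]. Kiers, Soni and Wu (KSW) traced this to a cancellation that follows from $C_8^{\rm new}\approx C_7^{\rm new}$ [6]. They concluded that the cancellation operates in all charged Higgs models, so that an asymmetry near $10\%$ would require some other source. Their argument kept only the lightest charged scalar.

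Later work added the resolved-photon contributions [7]. It is also known that two charged scalars can cancel one another in the rate [8] and in electric dipole moments (EDMs) [9]. The study closest to ours is that of Akeroyd, Moretti, Shindou and Song [3], who kept both charged scalars of the Three-Higgs Doublet Model (3HDM). They found numerically that the asymmetries can reach the experimental limits. To our knowledge, no analytic bound has been given for more than one charged scalar, and four or more doublets have not been treated.

Our aim is to settle the question for any number of doublets. The key fact is that the chromomagnetic loop function is a strictly concave function of the magnetic one. Two points on this curve lie on a line, and the cancellation survives. Three points do not, and the curvature then fixes how badly the cancellation can fail. The resulting bounds are collected in Table I.

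Section II gives the formulae for the asymmetries. In Sec. III we find the exact region of Wilson coefficients and apply it to three doublets, to four or more, and to models without natural flavour conservation (NFC). Section IV treats the neutron EDM. Section V comments on uncertainties and experimental sensitivities, and Sec. VI concludes.

## II. GENERAL FORMALISM

We use the inputs of Refs. [4,6]: $\alpha_s=0.214$, $m_b=4.8$ GeV, $m_c/m_b=0.29$, $C_2=1.11$, and a photon energy above $70\%$ of its maximum. Adding the resolved-photon terms of Ref. [7] to the direct terms of Ref. [4], the asymmetry in percent is

$$
A_{CP}={\rm Im}\,\frac{\alpha-\beta C_8}{C_7}+\frac{{\rm Im}[\gamma C_8^*]}{|C_7|^2},\tag{1}
$$

where

$$
\begin{aligned}
\alpha&=C_2\left[1.17-9.40\,\epsilon+0.654(1+\epsilon)\lambda_c-6.54\,\epsilon\,\lambda_u\right],\\
\beta&=9.51-17.6\,e_{\rm spec}\lambda_{78},\qquad \gamma=0.12\,C_2(1+\epsilon).
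\end{aligned}\tag{2}
$$

Here $\epsilon=V_{uq}^*V_{ub}/V_{tq}^*V_{tb}$ for $b\to q\gamma$, and $e_{\rm spec}$ is the spectator charge. The hadronic parameters are estimated to lie in the ranges [7,10]

$$
\lambda_c\equiv\frac{\tilde\Lambda_{17}^c}{10\,{\rm MeV}}\in[-0.7,1.0],\quad
\lambda_u\equiv\frac{\tilde\Lambda_{17}^u}{100\,{\rm MeV}}\in[-6.6,6.6],\quad
\lambda_{78}\equiv\frac{\tilde\Lambda_{78}}{100\,{\rm MeV}}\in[0.17,1.9].
$$

We shall use three observables.

1. The short-distance asymmetry $\hat A$ is obtained by setting $\epsilon$ and the $\lambda$'s to zero, so that $(\alpha,\beta,\gamma)=(1.299,\,9.51,\,0.133)$. The $b\to s\gamma$ asymmetry of KSW is $\hat A$ plus a term proportional to $\epsilon_s$. That term is below $0.72\%$ for $|C_7|=0.31$ and $|C_8|\le1$.

2. The difference between charged and neutral mesons is [7]
$$
\Delta A_{CP}=17.6\%\times\lambda_{78}\,{\rm Im}(C_8/C_7).\tag{3}
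$$

3. The untagged asymmetry $A_{s+d}$ has $e_{\rm spec}=1/6$. By CKM unitarity the rate-weighted average of $\epsilon$ is real [4,11] and equals $-|V_{ub}|^2/(|V_{td}|^2+|V_{ts}|^2)\simeq-0.008$. This gives $0.49<\alpha<2.49$ and $3.9<\beta<9.02$.

The coefficients at the scale $m_b$ are [4,6]

$$
C_7=-0.31+0.67\,C_7^{\rm new}+0.09\,C_8^{\rm new},\qquad C_8=-0.15+0.70\,C_8^{\rm new},\tag{4}
$$

with $C_{7,8}^{\rm new}$ evaluated at $m_W$. The leading-order rate is proportional to $|C_7|^2$. We keep $C_7$ general in the formulae and quote numbers at the SM rate, $|C_7|=0.31$.

## III. MULTI-HIGGS DOUBLET MODELS

Consider $N=n+1$ doublets $\Phi_a$ with NFC, where $\Phi_d$ gives mass to the down-type quarks and $\Phi_u$ to the up-type quarks. Write $\phi_a^+=U_{a0}G^++\sum_{k=1}^nU_{ak}H_k^+$, with $U$ unitary and $U_{a0}=v_a/v$. The charged Yukawa couplings are

$$
{\cal L}=(2\sqrt2G_F)^{1/2}\sum_kH_k^+\left(X_k\,\overline U_LVM_DD_R+Y_k\,\overline U_RM_UVD_L\right)+{\rm H.c.},\tag{5}
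$$

with $X_k=U_{dk}/U_{d0}$ and $Y_k=-U_{uk}/U_{u0}$. If $\Phi_u=\Phi_d$, no new phase enters. Otherwise unitarity gives the sum rules [12]

$$
\sum_kX_kY_k^*=1,\qquad \|X\|^2\equiv\sum_k|X_k|^2=\frac{v^2}{v_d^2}-1,\qquad \|Y\|^2=\frac{v^2}{v_u^2}-1 .\tag{6}
$$

We write $p_k=X_kY_k^*$ and impose $\|X\|\,\|Y\|\le L$. KSW take $|X|\lesssim130$ from perturbativity and $|Y|\lesssim1$ from $B$–$\overline B$ mixing. We apply these limits to the norms, so our numerical bounds assume $\|Y\|\le1$, and $L=130$ is the benchmark.

Every choice of masses $m_k$ and couplings with $\sum p_k=1$ occurs in an actual model. The sum rule says that the vectors $(1,X)$ and $(1,-Y)$ are orthogonal. After normalization they can therefore serve as the rows $d$ and $u$ of a unitary matrix $U$. Define doublets $\Psi_k$ by $\Phi_a=\sum_{k=0}^nU_{ak}\Psi_k$, and take the potential

$$
\lambda\Big(\sum_a\Phi_a^\dagger\Phi_a-\tfrac12v^2\Big)^2+\sum_{k=1}^nm_k^2\,\Psi_k^\dagger\Psi_k .\tag{7}
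$$

The quartic term respects the symmetry that enforces NFC, and the mass terms break it softly. The potential is non-negative and vanishes when $\Psi_0$ alone has a vacuum value. It gives a light Higgs boson with SM couplings, together with the required $m_k$, $X_k$ and $Y_k$.

Let $y_k=m_t^2/m_k^2$. As in Ref. [6], we keep the top-quark loops and set $m_s=0$. Then

$$
C_7^{\rm new}=-\sum_k\left[p_kB(y_k)+\tfrac16|Y_k|^2A(y_k)\right],\qquad
C_8^{\rm new}=-\sum_k\left[p_kE(y_k)+\tfrac16|Y_k|^2D(y_k)\right].\tag{8}
$$

With $\Delta=1-x+xy$ and $\tilde B=B-\frac23E$, the standard loop functions can be written as

$$
\begin{aligned}
E&=\frac y2\int_0^1\frac{x^2\,dx}{\Delta}=y\left[\frac{y-3}{4(y-1)^2}+\frac{\ln y}{2(y-1)^3}\right],\\
\tilde B&=\frac y2\int_0^1\frac{x(1-x)\,dx}{\Delta}=y\left[\frac{y+1}{4(y-1)^2}-\frac{y\ln y}{2(y-1)^3}\right],\\
D&=3y\,\frac{E(y)-E(1)}{y-1},\qquad A=3y\,\frac{B(y)-B(1)}{y-1},
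\end{aligned}\tag{9}
$$

where $E(1)=1/6$ and $B(1)=7/36$. Substitution reproduces the expressions in Ref. [6]. It is convenient to absorb the running by defining

$$
F_7=0.67B+0.09E,\qquad F_8=0.70E,\qquad T_i=\frac y2\,\frac{F_i(y)-F_i(1)}{y-1}.
$$

Equations (4) and (8) then become

$$
C_i=C_i^{\rm SM}-\sum_k\left[p_kF_i(y_k)+|Y_k|^2T_i(y_k)\right],\qquad i=7,8 .\tag{10}
$$

The values needed below are:

| $y$ | $F_7$ | $F_8$ | $T_7$ | $T_8$ |
|---|---|---|---|---|
| 4 | 0.211756 | 0.149660 | 0.044319 | 0.021995 |
| 1 | 0.145278 | 0.116667 | 0.025139 | 0.014583 |
| 1/4 | 0.080711 | 0.073639 | 0.010761 | 0.007171 |
| 1/100 | 0.010210 | 0.011273 | 0.000682 | 0.000532 |

**Concavity.** *The curve $y\mapsto(F_7,F_8)$ starts at the origin and is increasing and strictly concave.*

To see this, differentiate Eq. (9):

$$
E'=\frac12\int_0^1\frac{x^2(1-x)}{\Delta^2}\,dx>0,\qquad \tilde B'=\frac12\int_0^1\frac{x(1-x)^2}{\Delta^2}\,dx>0 .
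$$

The ratio $\tilde B'/E'$ is the mean of $u=(1-x)/x$ with weight $x^2(1-x)/\Delta^2$. The logarithmic derivative of this weight with respect to $y$ is $-2/(u+y)$. The derivative of the mean is therefore the covariance of $u$ and $-2/(u+y)$. This is positive, because both are strictly increasing functions of $u$. Hence the slope

$$
\tau(y)\equiv\frac{F_8'}{F_7'}=\frac{0.70}{0.09+0.67\,(2/3+\tilde B'/E')}\tag{11}
$$

is strictly decreasing, as claimed.

The ratio $\tilde B'/E'$ equals $0$, $1$ and $1.7307$ at $y=0$, $1$ and $4$. Thus $\tau(0)=1.3043$, $\tau(1)=0.5801$ and $\tau(4)=0.4127$.

We also need two properties of the $T_i$. Since $y/\Delta-1=(y-1)(1-x)/\Delta$, each $T_i$ is an integral of $y/\Delta$ with a positive weight. It is therefore positive and increasing. Moreover, $T_8/T_7$ is the slope of the chord joining the points $y$ and $1$, so it decreases with $y$, starting from $F_8(1)/F_7(1)=0.8031$.

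**The exact region.** Fix the masses and the top couplings $Y_k$. Let $\langle\cdots\rangle$ be the average over $k$ with weights $\omega_k=|Y_k|^2/\|Y\|^2$, and define the real quantities

$$
\begin{gathered}
c_i=C_i^{\rm SM}-\langle F_i\rangle-\|Y\|^2\langle T_i\rangle,\qquad f=F_7-\langle F_7\rangle,\qquad \sigma_7^2=\langle f^2\rangle,\\
\kappa=\langle fF_8\rangle/\sigma_7^2,\qquad K=c_8-\kappa c_7,\qquad R=F_8-\langle F_8\rangle-\kappa f,\qquad \sigma^2=\langle R^2\rangle .
\end{gathered}\tag{12}
$$

Thus $\kappa$ is the least-squares slope through the points on the curve, and $\sigma$ is the residual of the fit. If only one mass carries weight, then $C_i=c_i$ is real and there is no new CP violation. We exclude this case.

*As $X$ ranges over all couplings with $\sum p_k=1$ and $\|X\|\|Y\|\le L$, the pair $(C_7,C_8)$ fills exactly the region*

$$
C_8=\kappa C_7+K+w,\qquad \frac{|C_7-c_7|^2}{\sigma_7^2}+\frac{|w|^2}{\sigma^2}\le L^2-1 ,\tag{13}
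$$

*with $w=0$ if $\sigma=0$. Moreover, $\sigma=0$ if and only if at most two distinct masses carry weight.*

For the proof, write $p_k=\omega_k(1+z_k)$ for the states with $Y_k\neq0$. The other states do not contribute to Eq. (10). The sum rule becomes $\langle z\rangle=0$, and

$$
\|X\|^2\|Y\|^2\ge\sum_k\frac{|p_k|^2}{\omega_k}=1+\langle|z|^2\rangle ,
$$

with equality when $X_k=0$ for the other states. Equation (10) gives $C_7-c_7=-\langle zf\rangle$ and $w=-\langle zR\rangle$.

The real functions $1$, $f/\sigma_7$ and $R/\sigma$ are orthonormal, so Eq. (13) is Bessel's inequality for $z$. Conversely, any point of the region is produced by

$$
z=-(C_7-c_7)\,f/\sigma_7^2-w\,R/\sigma^2,
$$

where the last term is omitted if $\sigma=0$. Finally, $\sigma=0$ means that the weighted points are collinear. A line meets a strictly concave curve at most twice, which proves the last statement.

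For real $\alpha$ and $\gamma$, inserting Eq. (13) into Eq. (1) gives

$$
A_{CP}=S\,{\rm Im}\frac1{C_7}-\frac{{\rm Im}\left[w\,(\beta C_7^*+\gamma)\right]}{|C_7|^2},\qquad S=\alpha+\gamma\kappa-\beta K .\tag{14}
$$

At fixed $C_7$, the asymmetry therefore fills exactly the interval with centre $S\,{\rm Im}(1/C_7)$ and half-width

$$
\sigma\sqrt{L^2-1-|C_7-c_7|^2/\sigma_7^2}\;\frac{|\beta C_7+\gamma|}{|C_7|^2}.\tag{15}
$$

The cancellation found by KSW is the smallness of $S$. The term in $w$ does not appear in their treatment, and it grows linearly with $L$.

### A. Three-Higgs doublet model with NFC

With two charged scalars $w=0$. Let $y_2<y_1\le y_0$, where $y_0=m_t^2/m_0^2$ and $m_0$ is a lower limit on the masses. Now $\kappa$ is the slope of the chord through the two points. Denote its intercept by $J=F_8(y_k)-\kappa F_7(y_k)$, which is the same for $k=1,2$. Equation (10) gives

$$
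C_8=\kappa C_7+K,\qquad K=-0.15+0.31\kappa-J+\sum_k|Y_k|^2h(y_k),\qquad h=\kappa T_7-T_8 .\tag{16}
$$

Concavity implies

$$
\tau(y_0)<\kappa<\tau(0),\qquad 0<J<F_8(y_0)-\tau(y_0)F_7(y_0).
$$

The upper limit on $J$ holds because $\kappa>\tau(y_1)$ and $F_8-\tau F_7$ increases with $y$. It equals $0.0324$ for $y_0=1$ and $0.0623$ for $y_0=4$. The second case corresponds to masses down to about 80 GeV.

To bound $h=T_7(\kappa-T_8/T_7)$, we treat two ranges:

- For $y_k\le1$ we have $T_7<0.0252$ and $0.580<T_8/T_7<0.804$.
- For $1\le y_k\le4$ we have $T_7<0.0444$ and $0.496<T_8/T_7<0.581$. Also $\kappa<F_8(y_k)/F_7(y_k)<0.804$, because $J>0$.

Together these give $-0.0099<h<0.0183$ for $y_0=4$. For $y_0=1$ we have $h\ge0$, because the chord from $y_2$ to $y_1$ is at least as steep as the chord from either point to $1$. Hence

$$
\begin{aligned}
m_0=m_t:&\quad 0.580<\kappa<1.305,\quad -0.0324<K+0.15-0.31\kappa<0.0183,\\
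m_0=m_t/2:&\quad 0.412<\kappa<1.305,\quad -0.0722<K+0.15-0.31\kappa<0.0183 .
\end{aligned}\tag{17}
$$

For the short-distance asymmetry, $S=2.725-2.815\kappa-9.51\,(K+0.15-0.31\kappa)$. Equation (17) then gives $S>-1.13$, together with $S<1.41$ for $m_0=m_t$ and $S<2.26$ for $m_0=m_t/2$. Since $|\hat A|\le|S|/|C_7|$, at the SM rate

$$
|\hat A|<4.6\%\quad(m_0=m_t),\qquad |\hat A|<7.3\%\quad(m_0=m_t/2).\tag{18}
$$

These bounds hold for every $L$, however strongly the two scalars cancel in the rate. They are close to optimal. As $y_1,y_2\to y_0$, $S$ tends to $1.40$ and $2.19$ in the two cases (the latter for $\|Y\|=1$). By Eq. (13), a purely imaginary $C_7$ is attainable once $L$ is large enough.

### B. Four or more doublets

We now allow any number of charged scalars with $m_k\ge m_0\ge m_t$. Define

$$
\begin{gathered}
\kappa_0=\frac{F_8(y_0)}{F_7(y_0)},\qquad 2\delta=\max_{0\le y\le y_0}\left(F_8-\kappa_0F_7\right),\\
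K_0=-0.15+0.31\kappa_0-\delta,\qquad h_0=\kappa_0T_7(y_0)-T_8(y_0).
\end{gathered}\tag{19}
$$

By concavity the maximum is taken at the unique $y_*$ with $\tau(y_*)=\kappa_0$.

*For every number of doublets and every such spectrum,*

$$
C_8=\kappa_0C_7+K_0+s+w,\qquad 0\le s\le h_0\|Y\|^2,\qquad |w-\delta|+|w+\delta|\le2\delta L .\tag{20}
$$

*In particular, $|w|\le\delta L$ and $|{\rm Im}\,w|\le\delta\sqrt{L^2-1}$.*

To prove this, let $R_0=F_8-\kappa_0F_7-\delta$. By concavity, $-\delta\le R_0\le\delta$ on $[0,y_0]$. Equation (10) and the sum rule give the decomposition in Eq. (20), with

$$
w=-\sum_kp_kR_0(y_k),\qquad s=\sum_k|Y_k|^2\,T_7(y_k)\left[\kappa_0-\frac{T_8(y_k)}{T_7(y_k)}\right].
$$

For $y_0\le1$ we have $T_8/T_7\le F_8(1)/F_7(1)\le\kappa_0$. Both $T_7$ and the bracket are therefore non-negative and increasing, which gives the bound on $s$.

Using the sum rule again, $w-\delta=-\sum p_k(\delta+R_0)$ and $w+\delta=\sum p_k(\delta-R_0)$. The factors $\delta\pm R_0$ are non-negative, so

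$$
|w-\delta|+|w+\delta|\le2\delta\sum_k|p_k|\le2\delta L
$$

by the Cauchy–Schwarz inequality. This ellipse is a form of the known result for a constrained bilinear form of a Hermitian matrix [13].

*Four doublets saturate the bound on $|w|$, in every direction and at every fixed $C_7$, up to a relative correction of order $1/L^2$.* Take

$$
(y_1,y_2,y_3)=(y_0,\,y_*,\,0),\qquad(\omega_1,\omega_2,\omega_3)=\Big(\frac t2,\,\frac12,\,\frac{1-t}2\Big),\qquad t=\frac{F_7(y_*)}{F_7(y_0)} .\tag{21}
$$

Here $y_3=0$ stands for the limit of a very heavy state. On these points $R_0=(-\delta,\delta,-\delta)$, so $\langle R_0\rangle=\langle R_0F_7\rangle=0$. It follows that $R=R_0$, $\kappa=\kappa_0$ and $\sigma=\delta$. Equation (13) then shows that every $w$ with

$$
|w|^2\le\delta^2\left(L^2-1-|C_7-c_7|^2/\sigma_7^2\right)
$$

is attained, where $\sigma_7^2=\frac12F_7(y_*)\,[F_7(y_0)-F_7(y_*)]$.

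The constants follow from Eqs. (9), (11) and (19). In the last column, $S_0=\alpha+\gamma\kappa_0-\beta K_0$ is evaluated for $\hat A$.

| $m_0$ | $\kappa_0$ | $y_*$ | $10^3\delta$ | $10^3h_0$ | $K_0$ | $S_0$ |
|---|---|---|---|---|---|---|
| $m_t$ | 0.803 | 0.171 | 4.58 | 5.6 | 0.094 | 0.508 |
| $2m_t$ | 0.912 | 0.062 | 1.80 | 2.6 | 0.131 | 0.174 |
| $4m_t$ | 1.011 | 0.019 | 0.537 | 1.0 | 0.163 | −0.115 |

Substituting Eq. (20) into Eqs. (1) and (3), we obtain

$$
|\hat A|\le\frac{|S_0-\beta s|}{|C_7|}+\delta L\,\frac{\beta|C_7|+\gamma}{|C_7|^2},\qquad
|\Delta A_{CP}|\le17.6\%\times\lambda_{78}\,\frac{K_0+s+\delta L}{|C_7|}.\tag{22}
$$

The coefficients of $L$ are optimal, by Eq. (21). The first bound also holds for $A_{s+d}$, with the appropriate $\alpha$, $\beta$ and $\gamma$.

For $m_0=m_t$ and the SM rate, Eq. (22) reads

$$
|\hat A|\le(1.7+0.147L)\% .\tag{23}
$$

At $L=130$ the upper bound is $20.8\%$. The model of Eq. (21) reaches $19.8\%$ with a purely imaginary $C_7$.

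Equation (22) also shows when the conclusion of KSW is correct. For any number of doublets, $|\hat A|$ stays below $10\%$ if $L\le56$. For $L\le130$, it is below $8.2\%$ if all charged scalars are heavier than $2m_t$, and below $2.7\%$ if they are heavier than $4m_t$.

### C. A four-doublet example

A counterexample to the universal cancellation does not need an infinitely heavy state. In the model of Eq. (7), take

$$
\begin{gathered}
(m_1,m_2,m_3)=(1,\,2,\,10)\,m_t,\qquad Y=\left(\tfrac12,\,\tfrac1{\sqrt2},\,\tfrac12\right),\\
p=(-32+13i,\;\;60-22i,\;-27+9i).
\end{gathered}\tag{24}
$$

Then $\sum p_k=1$, $\|Y\|=1$ and $\|X\|=\sqrt{16180}\simeq127$. Equation (10) and the tabulated loop functions give

$$
C_7=-0.240-0.205\,i,\qquad C_8=-0.538+0.002\,i .\tag{25}
$$

Since $|C_7|=0.315$, the leading-order rate is $1.04$ times its SM value. The next-to-leading-order rate formula of Ref. [4] (its Eqs. (18) and (21), with one-loop matching for the scalars) gives $0.98$.

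The asymmetry is $\hat A=13.2\%$. Adding the $\epsilon_s$ term with the CKM parameters of KSW gives

$$
A_{CP}^{b\to s\gamma}=13.9\% .\tag{26}
$$

Charged Higgs exchange alone can thus exceed $10\%$, with NFC, with the SM rate, and within the coupling limits of Ref. [6]. The example tests the theoretical claim and is not a fit to present data, which exclude so large an asymmetry.

### D. Models without NFC

With general Yukawa matrices, the top-quark loops still have the form of Eq. (10). The $p_k$ are now unconstrained, and each $|Y_k|^2$ is replaced by a complex number $q_k$. The estimates of Sec. III B give

$$
\Big|C_8-\kappa_0C_7+0.15-0.31\kappa_0+\delta\sum_kp_k\Big|\le\delta\sum_k|p_k|+h_0\sum_k|q_k| .\tag{27}
$$

Because $F_8/F_7$ is strictly decreasing, the vectors $(F_7,F_8)$ for two different masses are linearly independent. Without the sum rule, $p_1$ and $p_2$ can therefore be chosen to give any pair $(C_7,C_8)$. The cancellation then fails already with three doublets.

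## IV. ELECTRIC DIPOLE MOMENTS

Charged Higgs exchange also generates a chromoelectric moment $\tilde d_b$ of the $b$ quark. This induces a neutron EDM through the three-gluon operator, a constraint that is well known for one charged scalar [14].

With NFC, the diagrams for $\tilde d_b$ are those for $C_8$ with $V_{ts}^*$ replaced by $V_{tb}^*$. Only the terms in $p_k$ are complex, and the imaginary parts of the two amplitudes have the same QCD evolution. We compare the flavour-diagonal operator

$$
\frac{4G_F}{\sqrt2}\,|V_{tb}|^2C_8\,\frac{g_sm_b}{16\pi^2}\,\bar b_L\,\sigma\!\cdot\!G\,b_R+{\rm H.c.}
$$

with the definition $-\frac i2\tilde d_b\,g_s\,\bar b\,\sigma\!\cdot\!G\,\gamma_5b$. For any number of doublets this gives

$$
|\tilde d_b(m_b)|=\frac{G_F\,\overline m_b|V_{tb}|^2}{2\sqrt2\,\pi^2}\,|{\rm Im}\,C_8|\simeq1.76\times10^{-6}\,{\rm GeV}^{-1}\,|{\rm Im}\,C_8| ,\tag{28}
$$

where $\overline m_b=4.2$ GeV.

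The conservative limit of Haisch and Koole [15], their Eqs. (6.2), (6.3) and (6.11), corresponds to $|\tilde d_b(m_b)|<4.1\times10^{-8}\,{\rm GeV}^{-1}$. It assumes that no other source cancels this contribution to the neutron EDM. Under that assumption, $|{\rm Im}\,C_8|<0.024$.

In the 3HDM, Eq. (16) gives ${\rm Im}\,C_7={\rm Im}\,C_8/\kappa$. Both clean asymmetries are then proportional to $\tilde d_b$:

$$
A_{s+d}=-\Big(\frac\alpha\kappa+\gamma-\beta\frac K\kappa\Big)\frac{{\rm Im}\,C_8}{|C_7|^2},\qquad
{\rm Im}\frac{C_8}{C_7}=-\frac K\kappa\,\frac{{\rm Im}\,C_8}{|C_7|^2}.\tag{29}
$$

Equation (17) implies $-0.005<K/\kappa<0.21$ for $m_0=m_t$, and $-0.23<K/\kappa<0.21$ for $m_0=m_t/2$. At the SM rate, and over the full hadronic ranges of Sec. II, we find

$$
|\Delta A_{CP}|<1.02\%\times\lambda_{78},\qquad
|A_{s+d}|<\begin{cases}1.2\%&(m_0=m_t),\\2.1\%&(m_0=m_t/2).\end{cases}\tag{30}
$$

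These limits hold for all mixing angles and phases. They include the nearly degenerate spectra used in Ref. [9] to suppress the EDMs. There $\kappa$ remains bounded, so the asymmetries are suppressed along with $\tilde d_b$.

For four or more doublets, Eq. (20) gives only

$$
\kappa_0\,|{\rm Im}\,C_7|\le|{\rm Im}\,C_8|+\delta\sqrt{L^2-1}.\tag{31}
$$

Indeed, the example of Eq. (24) has $|{\rm Im}\,C_8|=0.002$, a factor of ten below the limit. Four is thus the smallest number of doublets for which NFC allows a new asymmetry with a vanishing one-loop $\tilde d_b$. We have not examined the two-loop electron and light-quark moments in this model.

## V. COMMENTS ON UNCERTAINTIES AND SENSITIVITIES

Equation (13) uses only the sum rule and the linear form of Eq. (10). It therefore continues to hold if the loop functions are replaced by their QCD-corrected versions. The concavity proof and the numerical constants are leading-order results. The couplings in Eq. (24) cancel strongly against one another and would have to be readjusted at higher order.

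The numerical bounds also depend on the coefficient $1.17$ in Eq. (2), which is sensitive to the charm mass. The lighter charm mass and approximate formula of Ref. [3] correspond to about $3.0$. That choice would raise the bounds on $\hat A$ by up to $6.6$ percentage points, and the limits on $A_{s+d}$ in Eq. (30) to $2.0\%$ and $3.3\%$. It would not affect the allowed Wilson coefficients, the slopes in $L$, or $\Delta A_{CP}$.

We have not imposed collider searches or updated flavour limits on $X$ and $Y$. These can only shrink the allowed regions, so our upper bounds remain valid. Any limit on the masses or the $Y_k$ can be inserted directly into Eq. (12).

According to Ref. [3], a $5\sigma$ signal at Belle II requires $|A_{s+d}|\ge2.5\%$ or $|\Delta A_{CP}|\ge1.5\%$. Under the EDM assumption of Sec. IV, a 3HDM with charged masses above $m_t$ cannot give the first signal, for either value of the charm coefficient. It can give the second only if $\tilde\Lambda_{78}$ is above about 150 MeV.

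A further test distinguishes three doublets from four. In the 3HDM, a real $C_7$ forces $\Delta A_{CP}=0$. With four doublets heavier than $m_t$, $C_7$ can equal its SM value while $|\Delta A_{CP}|$ approaches $0.26\%\times\lambda_{78}L$. In this case ${\rm Im}\,C_8\neq0$, so Eq. (28) restricts the effect unless other contributions cancel in the neutron EDM.

## VI. CONCLUDING REMARKS

We have found the exact leading-order region of dipole coefficients produced by any number of charged Higgs bosons with NFC. The cancellation identified by KSW extends to the full three-doublet model, where it gives a bound independent of the bottom couplings. It is not universal: a fourth doublet breaks it and can produce an asymmetry above $10\%$ at the SM rate. The violation is governed by a single number $\delta$, which measures the curvature of the loop functions. This leads to the bound of Eq. (22), whose dependence on $L$ is optimal and which holds however many doublets are added.

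**Table I.** Limits on the short-distance asymmetry at $|C_7|=0.31$, for $\|Y\|\le1$ and the inputs of Sec. II. Here $m_0$ is a lower limit on the charged Higgs masses.

| Doublets | $m_0$ | Bound on $\lvert\hat A\rvert$ (%) | At $L=130$ (%) |
|---|---|---|---|
| 3 | $m_t$ | 4.6 | 4.6 |
| 3 | $m_t/2$ | 7.3 | 7.3 |
| any number | $m_t$ | $1.7+0.147L$ | 20.8 |
| any number | $2m_t$ | $0.6+0.058L$ | 8.2 |
| any number | $4m_t$ | $0.41+0.0173L$ | 2.7 |
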